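# Validity of the Simes and Benjamini–Hochberg Procedures in Adaptive Designs under Stagewise Positive Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive experiments commonly combine the stagewise p-values of each hypothesis into one p-value, which remains valid however the later stages are redesigned. We ask whether the Simes test and the Benjamini–Hochberg procedure can be applied to $n$ such p-values when the data are positively dependent within each stage. We show that they cannot, and we determine the correction they need. For any combination function, the false discovery rate is bounded by an integral of its conditional error functions, and the constant in this bound is exact. The smallest valid divisor of the nominal level is asymptotic to $\sqrt{(1-\tau)\log n/(\pi\tau)}$ for the inverse normal combination with final-stage weight $\tau$, and to $\log\log n$ for Fisher's combination. Both rates already occur in Gaussian designs with an independent first stage. With $O(\log\log n)$ Gaussian stages, the $\log n$ correction for arbitrary dependence is necessary up to a constant. In contrast, with the harmonic mean combination of two positively dependent stages, the Simes test has size at most $\alpha+13\alpha^{3/2}$ for every $n$.

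## 1 Introduction

### 1.1 Background

Combination tests allow an experiment to be redesigned after an interim analysis without losing type-I error control. The standard choices are Fisher's product (Bauer and Köhne, 1994) and the inverse normal method (Lehmacher and Wassmer, 1999). Their validity requires only that each stagewise p-value be valid given the past (Brannath et al., 2002). When many hypotheses are studied, it is natural to pass the combined p-values to the Simes test (Simes, 1986) or the Benjamini–Hochberg (BH) procedure (Benjamini and Hochberg, 1995).

These procedures, however, need an assumption on the joint distribution. They are valid under positive regression dependence, which covers one-sided Gaussian tests with fixed nonnegative correlations (Sarkar, 1998; Benjamini and Yekutieli, 2001). Under arbitrary dependence the level must be divided by about $\log n$ (Hommel, 1983; Benjamini and Yekutieli, 2001; Guo and Rao, 2008). An adaptive design falls between these cases. Each stage may be positively dependent given the past, while its correlations are chosen using that past.

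Existing theory does not resolve this intermediate case. Victor and Hommel (2007) apply BH to overall p-values from adaptive designs, which leaves the joint law of those p-values to be checked. Sarkar et al. (2013) prove false discovery rate (FDR) control for two-stage combination procedures under independence and study dependence by simulation. Xu et al. (2021) use the logarithmic correction for dependent, adaptively sampled p-values. Recent work on Gaussian tests concerns a fixed correlation matrix (Lei, 2026; Lyu and Wang, 2026; Zhang, 2026). The preprint arXiv:2612.26661 studies a different sequential structure, namely p-values obtained from e-processes.

Three questions therefore remain. Is positive dependence within each stage enough for validity? If not, what correction is needed? And how does the answer depend on the combination function?

### 1.2 Our contributions

We answer the first question negatively. At any fixed level, the size of the Simes test can tend to one as $n\to\infty$. This happens even if the first stage is independent and all second-stage correlations are $0$ or $1/2$, as in trials with shared controls.

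We answer the second question with a finite-sample bound for every combination function. It allows arbitrary dependence among the first-stage p-values. We evaluate it for the inverse normal and Fisher combinations and prove that it is asymptotically attained under the global null. For a thousand hypotheses and two equally weighted stages, it replaces the Benjamini–Yekutieli divisor $7.49$ by $1.90$. We also show that the logarithmic correction becomes necessary when the design has increasingly many, increasingly short stages.

For the third question, the three combinations we study behave differently. The inverse normal combination costs a factor of order $\sqrt{\log n}$ and Fisher's combination costs $\log\log n$. The heavy-tailed harmonic mean has error bounds free of $n$ when both stages are positively dependent.

### 1.3 Notations

Let $\varphi$ and $\overline\Phi$ be the standard normal density and survival function, and let $z_t=\overline\Phi^{-1}(t)$. We write $H_n=\sum_{k\le n}1/k$, and $t_k=\alpha k/n$ for a nominal level $\alpha\in(0,1)$. A p-value $P$ is *valid* if $\mathbb P(P\le t)\le t$ for all $t$. Asymptotic statements refer to $n\to\infty$ and hold uniformly over
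$$(\log n)^{-2}\le\alpha\le 1/2. \tag{1}$$
Proofs are given in the Supplementary Information.

## 2 Multiple testing with combined p-values

We consider $n$ hypotheses, of which $n_0$ are true. Hypothesis $i$ has a first-stage p-value $U_i$ and a second-stage p-value $V_i$, both in $(0,1)$.

**Definition 2.1 (Combination function).** A *combination function* is a continuous map $c:(0,1)^2\to(0,1)$, nondecreasing in each argument, such that $c(U,V)$ is uniform for independent uniform $U$ and $V$. Its *conditional error function* (Proschan and Hunsberger, 1995) is
$$A_t(u)=\sup\{v:c(u,v)\le t\},\qquad \sup\emptyset=0.$$

Thus $c(u,v)\le t$ if and only if $v\le A_t(u)$. The function $A_t(u)$ is nondecreasing in $t$ and nonincreasing in $u$, and $\int_0^1A_t(u)\,du=t$.

**Example 2.1 (Inverse normal combination).** For $\tau\in(0,1)$, put $a=\sqrt{1-\tau}$, $b=\sqrt\tau$ and $c(u,v)=\overline\Phi(az_u+bz_v)$. Then $A_t(u)=\overline\Phi((z_t-az_u)/b)$.

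**Example 2.2 (Fisher's combination).** Let $c(u,v)=uv(1-\log(uv))$. Let $\ell_t>1$ solve $\ell_te^{1-\ell_t}=t$, and put $d_t=t/\ell_t$. Then $A_t(u)=\min(1,d_t/u)$. Moreover, $\ell_t=1+\log(1/d_t)$ decreases in $t$, and $\ell_t\sim\log(1/t)$ as $t\to0$.

**Example 2.3 (Harmonic mean combination).** Let $W(u,v)=\{(1-\tau)/u+\tau/v\}^{-1}$ be the weighted harmonic mean p-value (Wilson, 2019). We take $c=G\circ W$, where $G$ is the distribution function of $W(U,V)$ for independent uniforms.

**Definition 2.2 (BH procedure and Simes test).** Let $P_i=c(U_i,V_i)$ and $R=\max\{k:P_{(k)}\le t_k\}$, with $\max\emptyset=0$. BH rejects the $R$ hypotheses with the smallest $P_i$. The Simes test rejects the global null if $R\ge1$.

The FDR is the expected number of false rejections divided by $\max(R,1)$ inside the expectation. Under the global null it equals the size of the Simes test.

## 3 Stagewise positive dependence

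### 3.1 Definition

A vector $\mathbf V$ is *positively regression dependent on the nulls* (PRDS) if $x\mapsto\mathbb P(\mathbf V\in D\mid V_i\le x)$ is nondecreasing for every increasing set $D$ and every true null $i$.

**Assumption 1.** There is a $\sigma$-field $\mathcal G$ containing the first-stage p-values such that:

1. $U_i$ is valid for every true null $i$;
2. under the conditional law given $\mathcal G$, the vector $\mathbf V$ is PRDS and $V_i$ is valid for every true null $i$.

Here $\mathcal G$ represents the interim information. The joint law of the first stage is unrestricted.

### 3.2 Examples

**Example 3.1 (Adaptive Gaussian designs).** Fix positive weights $w_1,\dots,w_K$ summing to one. Given the earlier stages, let the vector $\boldsymbol\xi^{(j)}$ of stage-$j$ statistics be Gaussian with correlation matrix $\Sigma^{(j)}$ and unit variances. Its mean and correlation matrix may depend on the past. We require zero means for the true nulls and nonnegative entries in $\Sigma^{(j)}$. The inverse normal p-values are
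$$P_i=\overline\Phi(Z_i),\qquad Z_i=\sum_{j=1}^K\sqrt{w_j}\,\xi_i^{(j)}.$$
Each null $Z_i$ is exactly standard normal. Pooling the first $K-1$ stages gives Assumption 1 with $\tau=w_K$, because one-sided Gaussian p-values with nonnegative correlations are PRDS (Benjamini and Yekutieli, 2001). When $K=2$, the stagewise p-values $\overline\Phi(\xi_i^{(j)})$ may be combined by any $c$.

**Example 3.2 (Shared controls).** Suppose that after the interim analysis the treatment arms are divided into cohorts, each with its own control group. With equal allocation, the second-stage correlation is $1/2$ within a cohort and $0$ between cohorts. The cohorts may be formed using the interim results.

Under the global null, deterministic matrices $\Sigma^{(j)}$ make $\mathbf Z$ Gaussian with nonnegative correlations, so the Simes test is valid. Any failure in Example 3.1 under the global null is therefore caused by adaptation.

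## 4 Multiple testing under stagewise positive dependence

### 4.1 Finite-sample validity

Given $U_i=u$, the combined p-value falls below $t$ at a rate of at most $A_t(u)/t$ relative to a uniform variable. The threshold at which this rate is largest depends on $u$. This leads to the *envelope constant*
$$C_n(\alpha)=\int_0^1\max_{1\le k\le n}\frac{A_{t_k}(u)}{t_k}\,du .$$

**Theorem 4.1.** *Under Assumption 1,*
$$\mathrm{FDR}\le\frac{n_0}{n}\,\alpha\,C_n(\alpha),\qquad 1\le C_n(\alpha)\le H_n .$$
*For each combination function in Examples 2.1–2.3, and every $n$ and $\alpha$, equality holds in the FDR bound for a model with $n_0=1$.*

The constant equals one exactly when $A_{t_k}(u)/t_k$ does not depend on $k$, for almost every $u$. In that case the first stage only weights the second, and we recover the weighted BH guarantee of Ignatiadis et al. (2024). The proof adapts the telescoping argument of Benjamini and Yekutieli (2001). The integral is a Shtarkov-type envelope (Shtarkov, 1987), and Lei (2026) uses a related likelihood-ratio envelope for fixed Gaussian correlations.

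**Proposition 4.2.** *For the inverse normal combination,*
$$C_n(\alpha)\le 1+\sqrt{\frac{1-\tau}{2\pi\tau}}\,\bigl(z_{\alpha/n}-z_\alpha\bigr).$$
*For Fisher's combination, $C_n(\alpha)\le1+\log(\ell_{\alpha/n}/\ell_\alpha)$. Both bounds are nondecreasing in $\alpha$. Hence BH at level $\alpha/D$, where $D$ is the relevant bound, has FDR at most $n_0\alpha/n$.*

### 4.2 Worst-case error

We next show that these corrections are needed even when all hypotheses are true. For fixed $\tau$, define
$$\kappa_n=\begin{cases}\sqrt{(1-\tau)\log n/(\pi\tau)},&\text{inverse normal combination},\\[2pt] \log\log n,&\text{Fisher's combination}.\end{cases}$$

**Theorem 4.3.** *For either combination, the following hold.*

*(a) Over all models satisfying Assumption 1, the supremum of the FDR and the supremum of the size of the Simes test both equal $(1+o(1))\min(1,\alpha\kappa_n)$.*

*(b) There is a two-stage adaptive Gaussian design with $\Sigma^{(1)}=I$ in which the Simes test has size at least $(1-o(1))(1-e^{-\alpha\kappa_n})$.*

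By part (a), the smallest divisor guaranteeing a fixed target level in $(0,1/2]$ is $(1+o(1))\kappa_n$. Part (b) shows that adaptation alone produces the same inflation, including the leading constant when $\alpha\kappa_n\to0$.

The design in part (b) groups hypotheses with similar interim results. It chooses the size of each group to match the BH threshold that is most favorable for those results. Statistics within a group are then perfectly correlated. Validity fails without perfect correlation as well.

**Theorem 4.4.** *Fix $\tau,\rho\in(0,1)$ and use the inverse normal combination. There is a two-stage adaptive Gaussian design with $\Sigma^{(1)}=I$, and with all off-diagonal entries of $\Sigma^{(2)}$ in $\{0,\rho\}$, in which the Simes test has size at least*
$$(1-o(1))\bigl(1-e^{-\beta\alpha\log\log n}\bigr).$$
*Here $\beta>0$ depends only on $\tau$ and $\rho$.*

Taking $\rho=1/2$ gives a design of the type in Example 3.2 whose size tends to one at every fixed level.

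### 4.3 Comparison with the Benjamini–Yekutieli correction

Table 1 evaluates Proposition 4.2. Both divisors are much smaller than $H_n$.

**Table 1.** Valid divisors at $\alpha=0.05$, rounded up to two decimals.

| $n$ | $10$ | $10^2$ | $10^3$ | $10^6$ |
|---|---|---|---|---|
| Benjamini–Yekutieli, $H_n$ | 2.93 | 5.19 | 7.49 | 14.40 |
| Inverse normal, $\tau=1/2$ | 1.38 | 1.66 | 1.90 | 2.47 |
| Fisher | 1.39 | 1.65 | 1.86 | 2.29 |

The inverse normal bound applies to any number of stages, provided the last has weight $\tau$. The next result shows that the gain disappears if this weight is allowed to vanish.

**Theorem 4.5.** *There is an absolute constant $\beta>0$ with the following property. For all large $n$, some adaptive Gaussian design with at most $\log_2\log n$ stages, and with all correlations in $\{0,1\}$, gives the Simes test on the inverse normal p-values a size of at least*
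$$(1-o(1))\bigl(1-e^{-\beta\alpha\log n}\bigr).$$

Thus exactly normal statistics with nonnegative, predictable correlations can be as unfavorable as arbitrarily dependent p-values, up to a constant.

### 4.4 Comparison with a heavy-tailed combination

A small harmonic mean is usually caused by a single stage. Grouping hypotheses by their interim results therefore gains little.

**Theorem 4.6.** *Suppose that Assumption 1 holds and that $\mathbf U$ is also PRDS. For the harmonic mean combination, and all $n$, $\tau$ and $\alpha$, the Simes test has size at most $\alpha+13\alpha^{3/2}$. Moreover,*
$$\mathrm{FDR}\le\alpha\{\log(1/\alpha)+27\}.$$

The theorem applies to the designs in Theorems 4.3(b) and 4.4. On the same data, the inverse normal Simes test has size tending to one at every fixed level, while the harmonic mean version has size at most $\alpha(1+O(\sqrt\alpha))$.

## 5 Discussion

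Stagewise positive dependence does not pass to the combined p-values. Its cost depends on the combination function, and for the two standard choices we have found that cost to first order. These findings concern combining stages first and adjusting for multiplicity afterwards. They do not affect closed tests that compute a Simes p-value within each stage and then combine the stages.

Our results have three limitations. First, the lower bounds are asymptotic in $n$ and use deliberately unfavorable adaptation rules. Second, we do not have an upper bound matching Theorem 4.4 when correlations stay below one. Third, our upper bounds require positive regression dependence, so they do not cover general two-sided Gaussian tests. For those tests, exact validity of the Simes test remains open even without adaptation (Zhang, 2026).

# Supplementary Information

## S1 More notations

We put $\Delta=1/\log n$. A set of hypotheses *triggers* if, for some $k\ge1$, at least $k$ of its members have $P_i\le t_k$. The Simes test rejects whenever some set triggers. We use $\overline\Phi(x)\sim\varphi(x)/x$ as $x\to\infty$, and the Chernoff bound $\mathbb P(N\le\mu-y)\le e^{-y^2/(2\mu)}$ for a binomial variable $N$ with mean $\mu$ and $y\ge0$.

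## S2 Proofs of theoretical results

### S2.1 Proof of Theorem 4.1

Let $M(u)=\max_kA_{t_k}(u)/t_k$. Fix a true null $i$, write $\mathbb P'$ for the conditional law given $\mathcal G$, and put $a_k=A_{t_k}(U_i)$. The conditional contribution of $i$ to the FDR is
$$\sum_k\frac{\mathbb P'(V_i\le a_k,\,R=k)}{k}\le\frac\alpha n\,M(U_i)\sum_{k\ge k_0}\mathbb P'(R=k\mid V_i\le a_k),$$
where $k_0$ is the first index with $\mathbb P'(V_i\le a_k)>0$. If there is no such index, the contribution is zero.

Given $\mathcal G$, the event $\{R\le k\}$ is increasing in $\mathbf V$. Put $b_k=\mathbb P'(R\le k\mid V_i\le a_k)$ for $k\ge k_0$, and $b_{k_0-1}=0$. Since $a_k$ is nondecreasing in $k$, PRDS gives
$$\mathbb P'(R=k\mid V_i\le a_k)\le b_k-b_{k-1}.$$
The last sum is therefore at most one. As $M$ is nonincreasing and $U_i$ is valid, $\mathbb EM(U_i)\le C_n(\alpha)$. Summing over the true nulls proves the FDR bound.

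Each $A_{t_k}/t_k$ integrates to one, so $C_n(\alpha)\ge1$. With $A_{t_0}=0$, we have $M\le\sum_k(A_{t_k}-A_{t_{k-1}})/t_k$, and integration gives $C_n(\alpha)\le H_n$.

For equality, let only hypothesis 1 be true, with independent uniform $U_1$ and $V_1$. In each example there are $u_0,v_0,v_1$ with $c(u_0,v_0)\le t_1$ and $c(u_0,v_1)>\alpha$. Let $k=k(U_1)$ be the smallest index attaining $M(U_1)$. Give every false null the first-stage p-value $u_0$. Give $k-1$ of them the second-stage p-value $v_0$ and the rest $v_1$.

Assumption 1 holds with $\mathcal G=\sigma(U_1)$. Hypothesis 1 is rejected exactly when $P_1\le t_k$, and then $R=k$. Hence
$$\mathrm{FDR}=\mathbb E\bigl[A_{t_k}(U_1)/k\bigr]=\alpha C_n(\alpha)/n.\qquad\blacksquare$$

### S2.2 Proof of Proposition 4.2

**Inverse normal combination.** Let $Z=aX+bY$ with $X,Y$ independent standard normals. The conditional density of $X$ given $Z>z$ is
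$$f_z(x)=\varphi(x)\,\overline\Phi\bigl((z-ax)/b\bigr)\big/\overline\Phi(z).$$
Substituting $x=z_u$ gives $C_n(\alpha)=\int\max_kf_{z_{t_k}}(x)\,dx$. Therefore
$$C_n(\alpha)\le1+\int_{z_\alpha}^{z_{\alpha/n}}\int(\partial_zf_z(x))^+\,dx\,dz .$$

Let $g_s$ be the $N(as,b^2)$ density, and let $h=\varphi/\overline\Phi$. Then $f_z=\mathbb E[g_Z\mid Z>z]$, so $\partial_zf_z=h(z)(f_z-g_z)$. The total variation distance between $g_s$ and $g_z$ is at most $a|s-z|/(b\sqrt{2\pi})$. Since $\mathbb E[Z-z\mid Z>z]=h(z)-z$,
$$\int(\partial_zf_z)^+\,dx\le\frac{a}{b\sqrt{2\pi}}\,h(z)\{h(z)-z\}\le\frac a{b\sqrt{2\pi}} .$$
The last step uses $h(z)\{h(z)-z\}=1-\operatorname{Var}(Z\mid Z>z)$. This proves the first bound.

**Fisher's combination.** Here $A_t(u)/t=\min\{1/t,\,1/(u\ell_t)\}$. It increases in $t$ while $d_t\le u$ and decreases afterwards. Its maximum over $t\in[\alpha/n,\alpha]$ is
$$\begin{cases}n/\alpha,&u<d_{\alpha/n},\\ 1/\{u(1+\log(1/u))\},&d_{\alpha/n}\le u\le d_\alpha,\\ 1/(u\ell_\alpha),&u>d_\alpha.\end{cases}$$
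The three pieces integrate to $1/\ell_{\alpha/n}$, $\log(\ell_{\alpha/n}/\ell_\alpha)$ and $1-1/\ell_\alpha$. Since $\ell_{\alpha/n}\ge\ell_\alpha$, the second bound follows.

**Monotonicity.** Differentiation gives
$$z_{\alpha/n}-z_\alpha=\int_{\alpha/n}^\alpha\frac{dt}{t\,h(z_t)},\qquad\log\frac{\ell_{\alpha/n}}{\ell_\alpha}=\int_{\alpha/n}^\alpha\frac{dt}{t(\ell_t-1)} .$$
Both $1/h(z_t)$ and $1/(\ell_t-1)$ increase in $t$, so both bounds are nondecreasing in $\alpha$. Hence $C_n(\alpha/D)\le D$, and Theorem 4.1 applies. $\blacksquare$

### S2.3 A common lemma for the lower bounds

**Lemma S.1.** *Let $I_1,\dots,I_L\subset(0,1)$ be disjoint intervals with lengths $\pi_l$ and $\sum_l\pi_l<1$. Let $m_l$ be integers and $q_l\in(0,1]$. Suppose that*
$$L\le(\log n)^3,\qquad\min_lm_l\ge(\log n)^2,\qquad\min_l\frac{n\pi_l}{m_l}\to\infty,$$
*and put $\Lambda=\sum_ln\pi_lq_l/m_l$. All hypotheses are true.*

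*(a) Suppose that any $m_l$ hypotheses with first-stage p-values in $I_l$ can be continued as a group, in an adaptive Gaussian design, so that the group triggers with conditional probability at least $q_l$. Then some adaptive Gaussian design with an independent first stage has size at least $(1-o(1))(1-e^{-\Lambda})$.*

*(b) Suppose that $A_{t_{m_l}}(u)\ge q_l$ for $u\in I_l$, and that $m_l/q_l\le n/3$. Then some model satisfying Assumption 1 has size at least $(1-o(1))\min(1,\Lambda)$.*

*Proof.* Put $\varepsilon=(\log n)^{-1/4}$.

(a) Let $N_l$ count the first-stage p-values in $I_l$. By the Chernoff bound and a union bound, with probability $1-o(1)$ we have $N_l\ge(1-\varepsilon)n\pi_l$ for all $l$. Form $\lfloor N_l/m_l\rfloor$ groups from each interval. Continue the groups independently of one another, and give the remaining hypotheses independent statistics.

On the event above, the conditional probability that no group triggers is at most
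$$\exp\Bigl(-\sum_l\lfloor N_l/m_l\rfloor q_l\Bigr)\le e^{-(1-o(1))\Lambda}.$$
Concavity gives $1-e^{-\theta\Lambda}\ge\theta(1-e^{-\Lambda})$ for $\theta\in[0,1]$, which proves (a).

(b) Put $M_l=\lceil(1+\varepsilon)m_l/q_l\rceil\le n$, $\Lambda'=\sum_ln\pi_l/M_l$ and $s=\min(1,1/\Lambda')$. Then $\Lambda'=(1-o(1))\Lambda$. Choose index $l$ with probability $sn\pi_l/M_l$, and choose no index with the remaining probability.

If $l$ is chosen, select $M_l$ hypotheses uniformly at random and give them independent first-stage p-values uniform on $I_l$. Give all unselected hypotheses independent values with density proportional to $1-s\mathbf 1_{\cup_lI_l}$. A given hypothesis is selected for $I_l$ with probability $s\pi_l$, so every $U_i$ is uniform.

Take $\mathbf V$ to have independent uniform entries, independent of the first stage. Given $l$, the number of selected hypotheses with $P_i\le t_{m_l}$ stochastically dominates a $\mathrm{Bin}(M_l,q_l)$ variable. It is at least $m_l$ with probability at least $1-e^{-\varepsilon^2m_l/4}=1-o(1)$. Some index is chosen with probability $\min(1,\Lambda')$, which proves (b). $\blacksquare$

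### S2.4 Proof of Theorem 4.3

Under (1), $z_{\alpha/n}\sim\sqrt{2\log n}$, $z_\alpha\ge0$ and $\ell_{\alpha/n}\sim\log n$. Proposition 4.2 therefore gives $C_n(\alpha)\le(1+o(1))\kappa_n$, which proves the upper bound in (a).

For the lower bounds, we find intervals satisfying Lemma S.1(b) with $\Lambda\ge(1-o(1))\alpha\kappa_n$. They also satisfy Lemma S.1(a). Indeed, if a group shares one uniform second-stage p-value $V$, then it triggers when $V\le q_l$.

**Inverse normal combination.** Let $\zeta_l$ run through a grid of spacing $\Delta$ in
$$\bigl[(\log n)^{1/4},\ \sqrt{2\log n}-1\bigr]. \tag{S1}$$
Set
$$I_l=\{u:a\zeta_l\le z_u<a(\zeta_l+\Delta)\},\qquad m_l=\lceil n\overline\Phi(\zeta_l)/\alpha\rceil,\qquad q_l=\overline\Phi(b\zeta_l).$$
Since $t_{m_l}\ge\overline\Phi(\zeta_l)$ and $a^2+b^2=1$, we have $A_{t_{m_l}}\ge q_l$ on $I_l$.

Uniformly on (S1), each of $n\overline\Phi(\zeta_l)$, $1/q_l$ and $e^{a^2\zeta_l^2/2}$ grows faster than every power of $\log n$. Also $\Delta\zeta_l\to0$, so $\pi_l\sim a\Delta\varphi(a\zeta_l)$. Consequently,
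$$\frac{n\pi_lq_l}{m_l}\sim\alpha a\Delta\,\frac{\varphi(a\zeta_l)\,\overline\Phi(b\zeta_l)}{\overline\Phi(\zeta_l)}\sim\frac{\alpha a\Delta}{b\sqrt{2\pi}} .$$
Dividing by $q_l$ shows that $n\pi_l/m_l\to\infty$. Moreover,
$$m_l/q_l\sim(nb/\alpha)e^{-a^2\zeta_l^2/2}=o(n).$$
The grid has $(1+o(1))\sqrt{2\log n}/\Delta$ points, so $\Lambda\sim\alpha\kappa_n$.

**Fisher's combination.** Let $u_l=e^{-s_l}$, where $s_l$ runs through a grid of spacing $\Delta$ in $[4\log\log n,\tfrac12\log n]$. Set
$$I_l=(u_le^{-\Delta},u_l],\qquad m_l=\lceil nu_l/(\log n)^2\rceil,\qquad q_l=d_{t_{m_l}}/u_l\le1 .$$
Then $A_{t_{m_l}}\ge q_l$ on $I_l$ and $\pi_l\sim\Delta u_l$. It follows that $n\pi_l/m_l\sim\log n$ and $m_l/q_l=nu_l\ell_{t_{m_l}}/\alpha=o(n)$.

By (1), $\ell_{t_{m_l}}\le(1+o(1))(s_l+4\log\log n)$. Hence
$$\Lambda\sim\sum_l\frac{\alpha\Delta}{\ell_{t_{m_l}}}\ge(1-o(1))\,\alpha\int_{4\log\log n}^{(\log n)/2}\frac{ds}{s+4\log\log n}=(1-o(1))\,\alpha\log\log n .\qquad\blacksquare$$

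### S2.5 Proof of Theorem 4.4

Use the grid (S1) and its intervals $I_l$. Put $b_1=\sqrt{\tau\rho}$ and $b_2=\sqrt{\tau(1-\rho)}$, so that $a^2+b_1^2+b_2^2=1$. Set
$$k_l=\lceil n\overline\Phi(\zeta_l)/\alpha\rceil,\qquad m_l=\lceil2k_l/\overline\Phi(b_2\zeta_l)\rceil,\qquad q_l=\tfrac12\overline\Phi(b_1\zeta_l).$$

Give the members of a group the statistics $\xi_i^{(2)}=\sqrt\rho\,Y+\sqrt{1-\rho}\,Y_i$, where $Y$ and the $Y_i$ are independent standard normals. If $Y\ge b_1\zeta_l$ and $Y_i\ge b_2\zeta_l$, then $Z_i\ge\zeta_l$, and so $P_i\le t_{k_l}$. The number of members with $Y_i\ge b_2\zeta_l$ is binomial with mean at least $2k_l$. For large $n$ it is at least $k_l$ with probability at least $1/2$. Thus the group triggers with probability at least $q_l$.

As in Section S2.4,
$$\frac{n\pi_lq_l}{m_l}\sim\frac{\alpha a\Delta}4\,\frac{\varphi(a\zeta_l)\,\overline\Phi(b_1\zeta_l)\,\overline\Phi(b_2\zeta_l)}{\overline\Phi(\zeta_l)}\sim\frac{\alpha a\Delta}{8\pi b_1b_2\zeta_l},$$
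and $n\pi_l/m_l\to\infty$. Since $\sum_l\Delta/\zeta_l\sim\frac14\log\log n$, Lemma S.1(a) proves the theorem with $\beta=a/(32\pi b_1b_2)$. $\blacksquare$

### S2.6 Proof of Theorem 4.5

The design repeatedly splits groups, so that their sizes follow their predicted final statistics.

**The stages.** Put $\lambda=\sqrt{\log n}$, $r_j=2^{-j}$, $T_j=1-r_j$ and $s_j=r_j\lambda^2$. Fix an absolute constant $\sigma\ge2$ such that
$$\sum_{i\ge0}4e^{-2^i\sigma/7000}\le1/4 .$$
Let $J$ be the largest index with $s_J\ge\sigma$, so that $s_J<2\sigma$. The $J+1\le\log_2\log n$ stages have weights $r_1,\dots,r_J,r_J$. After stage $j\le J$, the accumulated weight is $T_j$.

**The groups.** Define
$$\mu_j(\zeta)=\frac{n}{\alpha\lambda}\exp\Bigl(-\frac{\zeta^2}2+\frac{s_j}8\Bigr).$$
A *$(j,\zeta)$-group* consists of $\lceil\mu_j(\zeta)\rceil$ hypotheses whose partial sums $\sum_{i\le j}\sqrt{w_i}\,\xi^{(i)}$ are all at least $T_j\zeta$. In the next stage its members share one standard normal statistic $\xi$, independent of those of all other groups.

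For $j<J$, define $\zeta'$ by
$$T_{j+1}\zeta'=T_j\zeta+\sqrt{r_{j+1}}\,\xi .$$
If
$$|\zeta'-\zeta|\le r_j\lambda/50, \tag{S2}$$
split the group into as many $(j+1,\zeta')$-groups as possible. Otherwise dissolve it. Hypotheses outside groups receive independent statistics.

We start with $\zeta\in[1.1\lambda,1.2\lambda]$. By (S2), all later parameters lie in $[\lambda,1.3\lambda]$. On this range, $\mu_j(\zeta)\ge n^{0.15}$ for large $n$.

**The triggering probability.** Let $Q_j(\zeta)$ be the infimum, over the possible partial sums of its members, of the probability that a $(j,\zeta)$-group triggers. Put
$$g_j(\zeta)=\exp(s_j/8-r_j\zeta^2/2)\le1 .$$
We prove by backward induction that, for all reachable $\zeta$,
$$Q_j(\zeta)\ge\beta_jg_j(\zeta), \tag{S3}$$
where $\beta_J=\overline\Phi(2\sqrt\sigma)$ and $\beta_j=\beta_{j+1}\bigl(1-n^{-0.1}-4e^{-s_j/7000}\bigr)$.

For $j=J$, the event $\xi\ge\sqrt{r_J}\,\zeta$ makes every member's final statistic at least $\zeta$. Since $\overline\Phi(\zeta)\le e^{-\zeta^2/2}/\lambda\le\alpha\mu_J(\zeta)/n$, the group then triggers. This event has probability at least $\beta_J$, because $r_J\zeta^2\le4\sigma$.

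Now let $j<J$ and condition on a value of $\zeta'$ satisfying (S2). Then $|\zeta'^2-\zeta^2|/2\le s_j/32$, so
$$\varrho:=\frac{\mu_j(\zeta)}{\mu_{j+1}(\zeta')}=\exp\Bigl(\frac{s_j}{16}+\frac{\zeta'^2-\zeta^2}2\Bigr)\ge e^{s_j/32}.$$
Allowing for rounding, the number of subgroups is at least $(1-n^{-0.1}-e^{-s_j/32})\varrho$. Put $x=\beta_{j+1}\varrho\,g_{j+1}(\zeta')$. Direct substitution gives
$$x=\beta_{j+1}g_j(\zeta)\exp\Bigl(\frac{T_{j+1}\zeta'^2-T_j\zeta^2}2\Bigr),\qquad x\le e^{s_j/8+s_j/32-s_j/4}=e^{-3s_j/32}.$$
The subgroups evolve independently. By the induction hypothesis and $1-e^{-x}\ge x(1-x)$, at least one triggers with conditional probability at least
$$\bigl(1-n^{-0.1}-e^{-s_j/32}\bigr)\bigl(1-e^{-3s_j/32}\bigr)\,x . \tag{S4}$$

It remains to average $x$ over $\zeta'$. Write $T=T_j$ and $T'=T_{j+1}$. We have the identity
$$\frac{(T'\zeta'-T\zeta)^2}{T'-T}-T'\zeta'^2+T\zeta^2=\frac{(\zeta'-\zeta)^2}{v},\qquad v=\frac{T'-T}{TT'}\le\frac{4r_j}3 .$$
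Integrating against the density of $\zeta'$ therefore gives
$$\mathbb E\Bigl[e^{(T'\zeta'^2-T\zeta^2)/2};\,(\mathrm{S2})\Bigr]=\sqrt{T'/T}\;\mathbb P\bigl(|N(0,v)|\le r_j\lambda/50\bigr)\ge1-2e^{-s_j/7000}.$$
Together with (S4), this proves (S3). Since $s_j\ge2^{J-j}\sigma$ and $Jn^{-0.1}\to0$, the choice of $\sigma$ gives $\beta_1\ge\beta_J/2$ for large $n$.

**The first stage.** Let $\zeta_l$ run through a grid of spacing $\Delta$ in $[1.1\lambda,1.2\lambda]$. Set
$$I_l=\{u:\zeta_l\le\sqrt2\,z_u<\zeta_l+\Delta\},\qquad m_l=\lceil\mu_1(\zeta_l)\rceil,\qquad q_l=\beta_1g_1(\zeta_l).$$
Any $m_l$ hypotheses with first-stage p-values in $I_l$ form a $(1,\zeta_l)$-group. Since $\pi_l\sim\Delta e^{-\zeta_l^2/4}/(2\sqrt\pi)$,
$$\frac{n\pi_lq_l}{m_l}\sim\frac{\beta_1\alpha\lambda\Delta}{2\sqrt\pi}.$$
Also $q_l\le n^{-0.2}$, so $n\pi_l/m_l\to\infty$. Summing over the grid gives $\Lambda\sim\beta_1\alpha\log n/(20\sqrt\pi)$. Lemma S.1(a) proves the theorem with $\beta=\beta_J/(40\sqrt\pi)$, which is an absolute constant. $\blacksquare$

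### S2.7 Proof of Theorem 4.6

For independent uniforms $U,V$, the event $\{W(U,V)\le t\}$ contains
$$\{U\le(1-\tau)t\}\cup\{V\le\tau t\}\cup\{U\le t,\ V\le t\}.$$
This union has probability exactly $t$. Hence $G(t)\ge t$ and $P_i\ge W(U_i,V_i)$.

If $n_0=0$, the FDR is zero, so assume $n_0\ge1$. For a positive vector $\mathbf x$ indexed by the true nulls, define
$$N(\mathbf x)=\sup_{s>0}\frac{s\,\#\{i:x_i\ge s\}}{n_0}.$$
The Simes p-value $\min_kn_0p_{(k)}/k$ of a vector $\mathbf p$ equals $1/N(1/\mathbf p)$. If $x_i+y_i\ge s$, then $x_i\ge\theta s$ or $y_i\ge(1-\theta)s$, for any $\theta\in(0,1)$. Thus $N(\mathbf x+\mathbf y)\le N(\mathbf x)/\theta+N(\mathbf y)/(1-\theta)$. Optimizing over $\theta$ gives
$$\sqrt{N(\mathbf x+\mathbf y)}\le\sqrt{N(\mathbf x)}+\sqrt{N(\mathbf y)} .$$

Let $S$, $S_1$ and $S_2$ be the Simes p-values of the null entries of $\mathbf P$, $\mathbf U$ and $\mathbf V$. Then
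$$S^{-1/2}\le\sqrt{(1-\tau)/S_1}+\sqrt{\tau/S_2}.$$
The Simes p-value of a PRDS vector of valid p-values is valid (Benjamini and Yekutieli, 2001). So $S_1$ is valid, and $S_2$ is valid given $\mathcal G$. Since $S_1$ is $\mathcal G$-measurable, conditioning on $\mathcal G$ and using monotonicity gives
$$\mathbb P(S\le\alpha)\le\mathbb P(X+Y\ge1),\qquad X=\sqrt{p/U},\quad Y=\sqrt{q/V},$$
where $p=(1-\tau)\alpha$, $q=\tau\alpha$, and $U,V$ are independent uniforms.

We have $\mathbb P(X\ge x)\le p/x^2$ and $\mathbb EX=2\sqrt p$, and likewise for $Y$. Also $(1-y)^{-2}\le1+6y$ on $[0,1/2]$. Splitting into the cases $Y\le1/2$, $X\le1/2$ and $X,Y>1/2$ gives
$$\mathbb P(S\le\alpha)\le p(1+12\sqrt q)+q(1+12\sqrt p)+16pq\le\alpha+6\sqrt2\,\alpha^{3/2}+4\alpha^2\le\alpha+13\alpha^{3/2}.$$
Under the global null, this is the claimed size bound.

For the FDR we use the linking argument of Su (2018). If BH makes $F\ge1$ false rejections, then $S\le n_0t_R/F$, so $F/R\le\min(1,\alpha/S)$. The tail bound on $S$ holds at every level. Therefore
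$$\mathrm{FDR}\le\alpha+\alpha\int_\alpha^1\frac{\mathbb P(S\le x)}{x^2}\,dx\le\alpha\{\log(1/\alpha)+27\}.\qquad\blacksquare$$
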